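# The ν-calculus is undecidable, and full ground store has an equational presentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that observational equivalence in the ν-calculus of Pitts and Stark, the simply typed λ-calculus with booleans and fresh names, is Π⁰₁-complete. This holds at one fixed second-order type, whereas first-order equivalence is decidable. Equality in the standard possible-worlds model is not recursively enumerable either. So no effective proof system is complete for higher-order programs with dynamic allocation, even without assignment or recursion. In contrast, the effect itself can be axiomatised. Ten equation schemes present the full ground store monad, and eight of them present its finitary submonad of bounded computations.

## 1. Introduction

Polzer and Goncharov [14] build a higher-order logic over the full ground store monad of Kammar, Levy, Moss and Staton [3]. This monad models dynamically allocated cells that may point to each other, up to garbage collection. A basic question behind this line of work is whether the laws of dynamic allocation can be completely axiomatised. We answer it both for higher-order programs and for the monad.

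### 1.1 Higher-order programs

When cells hold only the unit value, a reference is just a name that can be created and compared. The resulting language is the ν-calculus [12].

**Previous results.** Pitts and Stark proved in 1993 that its observational equivalence ≈ is decidable at first-order types, that is, types b₁→…→bₙ with every bᵢ ground [12]. Sabok, Staton, Stein and Wolman gave normal forms and a fully abstract probabilistic model at those types [16]. For higher types there are categorical models [17], game models [1] and bisimulation methods [2]; see also [19]. To my knowledge, decidability beyond first order has remained open.

Known undecidability results for related languages use features that the ν-calculus lacks: divergence [5], mutable state [9, 10] or recursion [4].

Put

σ = bool → bool → name → name,  τ = σ → name → name.

The type σ is first order, so τ is second order. Write ⟦–⟧ for the interpretation in the standard nominal sets model.

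**Theorem A.** From a two-counter machine 𝓜 one can compute closed ν-calculus values L, R of type τ such that:

1. if 𝓜 does not halt, then ⟦L⟧ = ⟦R⟧;
2. if 𝓜 halts, then L ≉ R.

Hence every relation on closed terms of type τ that contains denotational equality and is contained in ≈ is Π⁰₁-hard. Observational equivalence at τ is Π⁰₁-complete.

By the theorem of Pitts and Stark, the order of τ is the least possible.

### 1.2 The monad

**Previous results.** For cells holding plain data, Plotkin and Power gave an algebraic theory of local state [13], and Staton proved completeness theorems [18]. For first-order Lisp with pointers, Mason and Talcott gave a complete deduction system whose judgements carry constraints on the heap [7]. Kammar et al. proved the expected equations sound for their monad [3].

Polzer and Goncharov ask for a presentation of that monad by operations and equations [14, §8]. Van Rooij, Kammar, Lindley and Matache recently proved that the monad is not finitary in general, and constructed a finitary submonad [15]. They leave the axiomatisation open.

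**Theorem B.** Let T be the full ground store monad, for any signature in which every sort of cell can be allocated.

1. Reading, writing and simultaneous allocation, subject to equations (1)–(8) of Section 5, present the submonad of T consisting of the computations that access the heap only to a bounded depth. This submonad is strong and finitary. In particular, (1)–(8) prove every equation between such terms that holds in T.
2. With one further operation, of countable arity, equations (1)–(10) present T itself.

By [15], an operation of infinite arity is unavoidable in general in part 2. The proofs of Theorems A and B are independent.

## 2. The ν-calculus and its model

Types are generated from bool and name by →. Terms are

M ::= x | true | false | if M then M else M | M = M | λx.M | M M | νa.M.

Equality is tested only on names, and νa.M evaluates M with a bound to a fresh name. Evaluation is call-by-value. It always terminates and is deterministic up to the choice of fresh names [12]. Closed terms satisfy M ≈ N if C[M] and C[N] evaluate to the same boolean for every closed boolean context C. We write `new` for νa.a, and use `let` and boolean connectives as abbreviations.

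We recall the nominal sets model [11, §9.6; 17]. Let 𝔸 be a countably infinite set of names. A nominal set carries an action of the finite permutations of 𝔸, and each element x has a least finite support supp x. The exponential X⇒Y consists of the finitely supported functions, with (π·f)(π·x) = π·f(x). We always have

supp f(x) ⊆ supp f ∪ supp x.

The elements of TX are written νD.x, with D ⊆ 𝔸 finite and x ∈ X. They are subject to two identifications:

- νD.x = ν(D ∩ supp x).x;
- νD.x = ν(πD).(π·x) whenever π fixes supp x ∖ D pointwise.

The support of νD.x is supp x ∖ D, and the unit is ret x = ν∅.x. Sequencing is given by

(νD.x) ≫= k = ν(D∪E).y  if D ∩ supp k = ∅ and k(x) = νE.y.

Thus T2 ≅ 2, and the elements of T𝔸 are νa.a and the elements ret b for b ∈ 𝔸.

Set ⟦bool⟧ = 2, ⟦name⟧ = 𝔸 and ⟦α→β⟧ = ⟦α⟧⇒T⟦β⟧. Terms have the usual monadic interpretation. We use two results of Stark [17, Propositions 1–4].

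- **Soundness.** If a closed boolean term evaluates to b, its denotation is ret b.
- **Adequacy.** If ⟦M⟧ = ⟦N⟧, then M ≈ N.

## 3. Proof of Theorem A

The argument m of L or R is meant to generate a linked list of fresh names that encodes a run of 𝓜. The context supplies m, but it has no state in which to record the names that m generates. Our terms return a function that reveals the next name in the list only after checking one step of the run. The context does the iterating, and L and R differ only at a halting configuration.

The difficulty is that a dishonest m might use names that the context already knows. We therefore call m twice and accept only names that the two results treat differently. The second call also creates a symmetry, which lets us prove ⟦L⟧ = ⟦R⟧ by renaming bound names.

Checking a run locally in an uninterpreted structure is an old idea from the theory of program schemes [6]. Functions that reveal their names over several calls are familiar in the ν-calculus [12, 16].

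### 3.1 Machines and structures

A two-counter machine has states 0,…,p with p ≥ 1. Each state q ≥ 1 carries one of the following instructions, where j ∈ {1,2}.

- inc(j,q′): increment counter j and go to q′.
- dec(j,q′,q″): if counter j is zero, go to q′; otherwise decrement it and go to q″.

The machine *halts* if the run from the configuration (1,0,0) reaches state 0. Non-halting is Π⁰₁-complete [8]. Fix a machine 𝓜.

A *structure* is a triple S = (f,g,r) with f,g ∈ 𝔸⇒𝔸 and r ∈ 𝔸. Structures form a nominal set Str. In a structure, each name x has four fields:

next(x) = f(g x),  pc(x) = f(g²x),  c₁(x) = f(g³x),  c₂(x) = f(g⁴x).

Let |y| be the least n with fⁿ⁺¹(y) = fⁿ(y), or ∞ if there is none. So |y| = 0 if f(y) = y, and |y| = |f(y)|+1 otherwise. Put

conf(x) = (|pc(x)|, |c₁(x)|, |c₂(x)|).

Call x *halting*, written halt(x), if |pc(x)| = 0.

Call x *correct* if |pc(x)| = q for some q ∈ {1,…,p} and y = next(x) satisfies the condition for the instruction at q:

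- For inc(j,q′): c₃₋ⱼ(y) = c₃₋ⱼ(x), f(cⱼ(y)) = cⱼ(x), cⱼ(y) ≠ cⱼ(x), and |pc(y)| = q′.
- For dec(j,q′,q″): c₃₋ⱼ(y) = c₃₋ⱼ(x), cⱼ(y) = f(cⱼ(x)), and |pc(y)| is q′ if |cⱼ(x)| = 0 and q″ otherwise.

Call x *active*, written act(x), if all of the following hold:

- conf(r) = (1,0,0);
- f(x) ≠ x and f(f(x)) = x;
- x is halting or correct.

We add the subscript S when necessary.

For a fixed number n, the condition |y| = n is a finite boolean combination of equations between y, f(y),…,fⁿ⁺¹(y). Hence halt(x) and act(x) are finite boolean combinations of equations between expressions built from f, g, r and x. These formulas can be computed from 𝓜. Like next, they are equivariant in (S,x).

**Lemma 1.** Let S be a structure.

(a) If x is active, then x and next(x) lie in supp S.

(b) Suppose x₀ = r, x₁,…,xₙ are active, xᵢ₊₁ = next(xᵢ), and xₙ is the only halting name among them. Then 𝓜 halts.

*Proof.* (a) We have f(x) ∈ supp f ∪ {x} and f(x) ≠ x, so f(x) ∈ supp f. Therefore x = f(f(x)) ∈ supp f. Both f and g map supp S into itself, so next(x) ∈ supp S.

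(b) Since x₀ is active, conf(x₀) = (1,0,0). Suppose conf(x) is a configuration of 𝓜 and x is correct. Then the conditions above make conf(next(x)) its successor. By induction, conf(xᵢ) is the i-th configuration of the run. The state in conf(xₙ) is 0. ∎

### 3.2 The terms

For k : name → name, define

```
det k = λx. let y = k x in let z = k x in if y = z then y else x
```

If k(x) = ret b, then det k returns b at x. If k(x) = νa.a, it returns x. Thus det k always denotes ret∘k̂ for a finitely supported function k̂ : 𝔸 → 𝔸.

For m : σ, let `open m as (f,g,r) in N` abbreviate

```
let s = m true in
let k1 = s true in let k2 = s false in
let f = det k1 in let g = det k2 in
let r = g new in N
```

These bindings determine a computation γ(m) ∈ T(Str). By the monad laws, the whole expression denotes γ(m) ≫= (S ↦ ⟦N⟧(S)), where the variables f and g are interpreted by the corresponding functions of S followed by ret. In N, the formulas next, halt and act can therefore be written as terms. These terms have no effects and have the meanings given in Section 3.1.

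For triples of variables S = (f,g,r) and S′ = (f′,g′,r′), define

```
W(S,S′,z) = λx.
  if act_S(x) ∧ ¬act_S′(x) then
      (if halt_S(x) then new else next_S(x))
  else if act_S′(x) ∧ ¬act_S(x) then
      (if halt_S′(x) then x else next_S′(x))
  else z

L = λm. open m as S in open m as S′ in W(S,S′,r)
R = λm. open m as S in open m as S′ in W(S′,S,r)
```

In both terms, r belongs to the first structure S. Both terms have type τ and are computable from 𝓜. We write L(m), R(m) ∈ T(𝔸⇒T𝔸) for their semantic values at m ∈ ⟦σ⟧.

### 3.3 Their denotations

Fix any m ∈ ⟦σ⟧ and write γ(m) = νD.S with S = (f,g,r). Choose a set D′ of the same size as D, disjoint from D ∪ supp S. Let θ be an involution that exchanges D with D′ and fixes all other names. Put

A = {x ∈ D : act_S(x)}.

Below, "halting" and next refer to S.

**Lemma 2.** We have L(m) = ν(D∪D′).w_L and R(m) = ν(D∪D′).w_R, where w_L and w_R are as follows.

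| Argument | w_L | w_R |
|---|---|---|
| x ∈ A, halting | νa.a | ret x |
| θx, with x ∈ A halting | ret θx | νa.a |
| x ∈ A, not halting | ret next(x) | ret next(x) |
| θx, with x ∈ A not halting | ret θ(next(x)) | ret θ(next(x)) |
| any name outside A ∪ θA | ret r | ret r |

*Proof.* Put S′ = θ·S. Since θ fixes supp S ∖ D, we also have γ(m) = νD′.S′. Use the representative νD.S for the first `open` and νD′.S′ for the second.

The continuation of the first is supported by supp γ(m), which is disjoint from D. The continuation of the second is supported by supp S, which is disjoint from D′. The sequencing rule therefore gives the stated formulas, with w_L = W(S,S′,r) and w_R = W(S′,S,r).

It remains to evaluate the guards at a name y.

- If y ∉ D∪D′, then θy = y. By equivariance, act_S(y) and act_S′(y) agree, so both guards fail.
- If y ∈ D, then y ∉ supp S′. So act_S′(y) fails by Lemma 1(a).
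- If y ∈ D′, then y ∉ supp S. So act_S(y) fails by Lemma 1(a).

Hence act_S ∧ ¬act_S′ defines exactly A, and act_S′ ∧ ¬act_S defines exactly θA. By equivariance, halt_S′(θx) agrees with halt_S(x), and next_S′(θx) = θ(next_S(x)). This gives the table. ∎

### 3.4 If 𝓜 does not halt

Keep the notation of Section 3.3, with m arbitrary. Let Z be the set of x ∈ A from which zero or more applications of next lead, through non-halting elements of A, to a halting element of A. Then:

- every halting element of A lies in Z;
- for non-halting x ∈ A, we have x ∈ Z if and only if next(x) ∈ Z;
- r ∉ Z, by Lemma 1(b), because 𝓜 does not halt.

Let π be the permutation that agrees with θ on Z ∪ θZ and fixes everything else. If y ∈ supp S ∖ Z, then y ∉ θZ because θZ ⊆ D′. So π fixes both y and θy.

We claim that

π·w_L(y) = w_R(πy) for every name y.

There are four cases.

1. *y is x or θx, with x ∈ A halting.* Then π exchanges x and θx. The table gives π·w_L(x) = νa.a = w_R(θx) and π·w_L(θx) = ret x = w_R(x).
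2. *y is x or θx, with x ∈ Z not halting.* Then next(x) ∈ Z. So π exchanges x with θx and next(x) with θ(next(x)). The claim follows from the third and fourth rows.
3. *y is x or θx, with x ∈ A ∖ Z.* Then x is not halting. Both x and next(x) lie in supp S ∖ Z, using Lemma 1(a). So π fixes x, θx, next(x) and θ(next(x)). The same two rows give the claim.
4. *y ∉ A ∪ θA.* Then π fixes y. It also fixes r, since r ∈ supp S ∖ Z. Both sides equal ret r.

Thus π·w_L = w_R. The permutation π moves only names in D∪D′, so

L(m) = ν(D∪D′).w_L = ν(D∪D′).(π·w_L) = R(m).

Since m was arbitrary, ⟦L⟧ = ⟦R⟧.

### 3.5 If 𝓜 halts

Let (qₜ,aₜ,bₜ), for 0 ≤ t ≤ n, be the run, with qₙ = 0. Let K bound all numbers that occur in it. Let D consist of distinct names

- x(t,i) for 0 ≤ t ≤ n and 0 ≤ i ≤ 4;
- y(t) for 0 ≤ t ≤ n;
- d(i) for 0 ≤ i ≤ K.

Abbreviate x(t,0) to xₜ. Let g send x(t,i) to x(t,i+1) for i < 4, and every other name to x₀. Let f act by

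- xₜ ↦ y(t) and y(t) ↦ xₜ;
- x(t,1) ↦ xₜ₊₁ for t < n;
- x(t,2) ↦ d(qₜ), x(t,3) ↦ d(aₜ) and x(t,4) ↦ d(bₜ);
- d(i+1) ↦ d(i) for i < K;

and let it fix every other name.

In the structure S = (f,g,x₀) we have |d(i)| = i, so conf(xₜ) = (qₜ,aₜ,bₜ). For t < n, the name xₜ is correct, is not halting, and has next(xₜ) = xₜ₊₁. The name xₙ is halting. Hence every xₜ is active.

The functions f and g are defined by terms F and G consisting of finitely many equality tests against names in D. Take the closed value

m = λu:bool. νD. λb:bool. if b then F else G.

Then γ(m) = νD.S, because g sends a fresh name to x₀. Consider the context

C[–] = let h = [–] m in let x = hⁿ⁺¹(new) in (h x = x).

We apply Lemma 2. For both L and R, the first application of h returns x₀, and the next n applications return x₁,…,xₙ. At xₙ, the function w_L returns a fresh name, while w_R returns xₙ. Thus

⟦C[L]⟧ = ret false,  ⟦C[R]⟧ = ret true.

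By termination and soundness, L ≉ R.

### 3.6 Conclusion

Any relation between denotational equality and ≈ relates L to R exactly when 𝓜 does not halt. It is therefore Π⁰₁-hard. By adequacy, this applies to ≈ and to denotational equality themselves.

Finally, ≈ is Π⁰₁, because contexts can be enumerated and each test terminates. This proves Theorem A. ∎

## 4. Consequences

**Corollary 3.** No recursively enumerable proof system that is sound for ≈ proves all observational equivalences at τ, or even all denotational equalities at τ. There is no computable bound on the size of a smallest context separating two inequivalent terms of type τ.

*Proof.* Such a proof system would enumerate the non-halting machines. Such a bound would decide ≈ at τ. ∎

**Corollary 4.** At type σ → ((name→name)→bool) → bool, it is undecidable whether a closed term is observationally equivalent to λm.λG.false.

*Proof.* Consider λm.λG. G(L m) xor G(R m). If 𝓜 does not halt, the two operands denote the same element of T2 ≅ 2. The term then has the same denotation as λm.λG.false. If 𝓜 halts, Section 3.5 supplies arguments on which it returns true. ∎

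**Corollary 5.** Take the language of [14] with one sort of cells, of unit content, and with the equality test on references used in the introduction of [14]. The valid closed atomic formulas v = u of its logic are not recursively enumerable.

*Proof.* For this signature the heap functor is terminal, and initialisations are just injections. The full ground store monad is therefore the name-generation monad on functors from finite sets and injections to sets.

We use the standard embedding of nominal sets into this functor category,

(JX)(w) = {x : supp x ⊆ w}.

It is full and faithful and preserves finite products, finite coproducts and exponentials (see [11, §6.3]). It identifies the two monads by sending the class of (w ⊆ w′, x) to ν(w′∖w).x. So the two models equate the same ν-calculus terms.

In [14], a closed equation holds when its two denotations agree after some extension of the world. The transition maps of JX are injective, so this is denotational equality. Theorem A now applies. ∎

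## 5. A presentation of full ground store

### 5.1 The monad

A signature is a set of sorts, each with a content type built from 0, 1, +, × and references to sorts. Fix infinitely many locations of each sort. A *world* is a finite set of locations. Worlds and sort-preserving injections form the category 𝐖.

For a location l, let Vₗ(u) be the finite set of values of its content type whose locations lie in u. Write loc(v) for the set of locations occurring in v.

A *heaplet on u* is a partial function h that assigns values h(l) ∈ Vₗ(u) to some of the l ∈ u. It is a *heap* if its domain is u. We write h+e for the union of heaplets with disjoint domains.

The hypothesis of Theorem B means that every sort occurs in some heap. It implies that **every heaplet on u extends to a heap on some world containing u**. Indeed, for each undefined l, add a fresh copy of a heap containing a cell of the sort of l, and give l the content of that cell.

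We now unfold the definition of T from [3] and [14, §4]. Let X : 𝐖 → Set. An *outcome over u* is a class of pairs (η,x), where η is a heap on some u′ ⊇ u and x ∈ X(u′). The equivalence is generated by

(η,x) ∼ (ιη+e, ιx),  (GC)

where ι : u′ → u″ fixes u pointwise and ιη+e is a heap on u″. The cells outside u are called private.

An element t ∈ TX(w) assigns an outcome t(ρ,η) over u to each ρ : w → u and each heap η on u. It must commute with bijective renaming of u and satisfy the *frame condition*:

if t(ρ,η) = (η′,x) and η+e is a heap, then t(ρ,η+e) = (η′+e, x).

Here and below, private cells are renamed apart and transport along inclusions is left implicit. We write t(η) when ρ is an inclusion; these values determine t. The unit leaves the heap unchanged. Sequencing runs the second computation on the heap produced by the first.

The *distance* of a location from a set w in a heaplet h is the least number of pointers of h that must be followed to reach it from w. For n ≤ ∞, call h *n-deep over w* if all locations at distance less than n lie in dom h. In particular, ∞-deep means that all reachable locations lie in dom h. A *snapshot of r* is a heaplet whose domain is exactly the set of locations reachable in it from the set r.

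**Definition.** A computation t ∈ TX(w) is *bounded* if there is a finite n with the following property. For every heaplet h on a world u ⊇ w that is n-deep over w, there are

- a world u′ ⊇ u and an element x ∈ X(u′), and
- heaplets g, h′ on u′ with dom g = u′∖u and dom h′ = dom h,

such that t(h+e) = (h′+e+g, x) for every heap h+e on a world containing u.

So a bounded computation neither reads nor changes the part e. This definition follows the idea in [15] of describing a computation by finitely many finite heap patterns, but it does not use the formalism of that paper.

### 5.2 Operations and equations

An algebra is a functor A : 𝐖 → Set with the following operations, each with result in A(w).

- **set(l,v;a)**, for l ∈ w, v ∈ Vₗ(w) and a ∈ A(w).
- **get(l;k)**, for l ∈ w and a natural family k(ρ,v) ∈ A(u), indexed by ρ : w → u and v ∈ Vₗ(u).
- **new(g;a)**, for w′ ⊇ w, a heaplet g on w′ with domain w′∖w, and a ∈ A(w′). The heaplet g may be empty or cyclic.

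The extended theory also has an operation that reads everything reachable from given roots.

- **scan(r;k)**, for r ⊆ w and a natural family k(ρ,h) ∈ A(u), indexed by ρ : w → u and snapshots h of ρ(r) on u.

The operations must be natural in w. For new, this means that ρ·new(g;a) = new(ρ′g; ρ′a) whenever ρ′ extends ρ by a bijection between the newly allocated cells. Thus new binds dom g.

We write k(v) or k(h) when ρ is an inclusion. A family for get is freely determined by its elements k(v) ∈ A(w ∪ loc(v)), with one v chosen from each isomorphism class over w. Indeed, every index (ρ,v′) is the image of exactly one such *pattern* under exactly one injection. There are finitely many patterns, so get has finite arity.

Likewise, a family for scan is freely determined by at most countably many elements k(h) ∈ A(w ∪ dom h). Here the injection is unique because each cell of a snapshot is reached from a root by a path of fields.

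The *finitary theory* has the following equations, in each A(w).

1. get(l; v ↦ set(l,v;a)) = a.
2. set(l,v; get(l;k)) = set(l,v; k(v)).
3. set(l,v; set(l,v′;a)) = set(l,v′;a).
4. set(l,v; set(l′,v′;a)) = set(l′,v′; set(l,v;a)), for l ≠ l′.
5. new(g;a) = a, for a ∈ A(w).
6. new(g; new(g′;a)) = new(g+g′;a).
7. new(g; set(l,v;a)) = new(g[l↦v];a), for l ∈ dom g.
8. set(l,v; new(g;a)) = new(g; set(l,v;a)), for l ∈ w and v ∈ Vₗ(w).

Let [h]a be the term that writes h(l) to each l ∈ dom h and then continues as a. By (4), the order of the writes is irrelevant. The *extended theory* adds two equations.

9. scan(r; h ↦ [h]a) = a.
10. [h] scan(r;k) = [h] k(h), for h a snapshot of r on w.

Both are many-sorted equational theories, with worlds as sorts and unary operations for the morphisms of 𝐖. So each has a free algebra FX on every functor X, with generators ret x. The monad F is the monad that the theory presents.

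### 5.3 Soundness

TX is an algebra under the following operations:

- set(l,v;t)(η) = t(η[l↦v]);
- get(l;k)(η) = k(η(l))(η);
- new(g;t)(η) = t(η+g), with dom g made private;
- scan(r;k)(η) = k(h)(η), where h is the snapshot of r contained in η.

These respect renaming and the frame condition. For get and scan, the reason is that extending a heap changes neither the contents of its cells nor what is reachable from them.

Every equation except (5) follows directly by running both sides on a heap. For (5), let a(η) = (η′,x). The frame condition gives new(g;a)(η) = (η′+g,x), which equals (η′,x) by (GC).

Each operation commutes with sequencing by a later computation, so Kleisli extensions are homomorphisms. For either theory, the homomorphisms

⟦–⟧ : FX → TX

that extend the unit therefore form a monad morphism. We will show that it is injective and identify its image.

### 5.4 Three lemmas

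Give the generators of FX rank 0. An element has rank at most α if it is a generator or results from one operation whose arguments all have rank less than α.

By naturality, the action of 𝐖 does not increase rank. So the elements that have a rank form a subalgebra containing the generators, and this must be all of FX. In the finitary theory all ranks are finite, because get has finitely many patterns.

The first lemma executes a term symbolically, in the tradition of [7, 18].

**Lemma 6.** Let a ∈ FX(w), and let h be a heaplet on u ⊇ w that is n-deep over w. Assume either that n = ∞, or that the theory is the finitary one and a has rank at most n. Then in FX(u),

[h]a = new(g; [h′] ret x)  (NF)

for some g, h′ and x with dom h′ = dom h.

*Proof.* We use induction on rank, with ∞−1 = ∞. For a generator, take g empty and use (5). Otherwise n ≥ 1, so w ⊆ dom h.

*Case a = set(l,v;b).* By (3) and (4), [h]a = [h[l↦v]]b. Since loc(v) ⊆ w, the update decreases no distance from w. So h[l↦v] is n-deep, and the induction hypothesis applies.

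*Case a = get(l;k).* Put v = h(l). By (2) and (4), [h]a = [h]k(v). The element k(v) lives in the world w ∪ loc(v), over which h is (n−1)-deep. Apply the induction hypothesis.

*Case a = new(g;b).* Choose dom g disjoint from u. By (8), and by (7) with v = g(l),

[h]a = new(g; [h]b) = new(g; [h+g]b).

The heaplet h+g is n-deep over w ∪ dom g, because g mentions only locations of that world. The induction hypothesis gives

[h+g]b = new(g₁; [h′+g′] ret x),

with dom h′ = dom h and dom g′ = dom g. By (6) and (7), [h]a = new(g′+g₁; [h′] ret x).

*Case a = scan(r;k).* Here n = ∞, so h contains a snapshot h₀ of r. By (10) and (4), [h]a = [h]k(h₀). The element k(h₀) lives in the world w ∪ dom h₀, over which h is ∞-deep. Apply the induction hypothesis. ∎

The next lemma deals with garbage collection. It makes no assumption on X; in particular, the transition maps of X need not be injective.

**Lemma 7.** Let a,b ∈ FX(w) satisfy ⟦a⟧ = ⟦b⟧. Let h be a heaplet on u ⊇ w such that both [h]a and [h]b have the form (NF). Then [h]a = [h]b.

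*Proof.* Extend h to a heap h+e on some u₁ ⊇ u. For a pair (η,x) representing an outcome over u₁, define

Q(η,x) = new( η↾(dom η ∖ u) ; [η↾dom h] ret x ) ∈ FX(u).

We check that Q respects (GC). In Q(ιη+e′, ιx), equation (6) splits off e′ as an inner allocation, because ιη does not mention its cells. The continuation comes from the world dom(ιη), so (5) removes this allocation. Naturality of new then removes the renaming ι and leaves Q(η,x). Hence Q is well defined on outcomes.

Now suppose [h]a = new(g;[h′] ret x), with dom g disjoint from u₁. Running both sides on h+e gives

⟦a⟧(h+e) = (h′+e+g, x).

By (6) and (5),

Q(⟦a⟧(h+e)) = new(g + e↾(u₁∖u); [h′] ret x) = new(g; [h′] ret x) = [h]a.

The same calculation gives Q(⟦b⟧(h+e)) = [h]b. Since ⟦a⟧ = ⟦b⟧, the two are equal. ∎

**Lemma 8.** Fix w and a finite n. Let P be a property of pairs (u,h), where u ⊇ w and h is a heaplet on u. Suppose that:

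- P holds whenever h is n-deep over w;
- P(u,h) holds whenever there is l ∈ u ∖ dom h such that P(u′, h+[l↦v]) holds for all u′ ⊇ u and all v ∈ Vₗ(u′).

Then P(w,∅) holds.

*Proof.* We show by downward induction on d ≤ n that P holds for all d-deep heaplets. The case d = n is the first hypothesis.

Let h be d-deep with d < n. Let l₁,…,lⱼ be the locations at distance d that lie outside dom h. Filling these cells in any way leaves the set of locations at distance at most d unchanged, and so gives a (d+1)-deep heaplet. Applying the second hypothesis j times gives P for h.

Finally, the empty heaplet is 0-deep. ∎

### 5.5 Proof of Theorem B

**Part 1: injectivity.** Let a,b ∈ FX(w) have rank at most n, and suppose ⟦a⟧ = ⟦b⟧. Let P(u,h) say that [h]a = [h]b in FX(u). By Lemmas 6 and 7, P holds for n-deep h.

For l ∈ u ∖ dom h, equation (1) gives

[h]a = get(l; v ↦ [h+[l↦v]]a),

and likewise for b. This verifies the second hypothesis of Lemma 8. Hence a = b.

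**Part 1: the image.** By Lemma 6, every ⟦a⟧ is bounded.

Conversely, let t be bounded, with bound n. Let P(u,h) say that some element of FX(u) has a denotation that agrees with t on every heap extending h on a world containing u. For n-deep h, boundedness supplies the element new(g;[h′] ret x).

For the second hypothesis of Lemma 8, choose a witness aᵥ for h+[l↦v] at each pattern v. Then get(l; v ↦ aᵥ) is a witness for h, since every possible content of l is a renaming of one pattern by an injection fixing u. Lemma 8 now gives a ∈ FX(w) with ⟦a⟧ = t.

The bounded computations thus form a submonad isomorphic to F. It is finitary because all operations have finite arity. The strength of T only pairs the result with a given value, so it preserves boundedness. The submonad is therefore strong.

**Part 2: injectivity.** Suppose ⟦a⟧ = ⟦b⟧ in the extended theory. Every snapshot h of w is ∞-deep over w, so [h]a = [h]b by Lemmas 6 and 7. By (9),

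a = scan(w; h ↦ [h]a) = scan(w; h ↦ [h]b) = b.

**Part 2: surjectivity.** Let t ∈ TX(w). Each pattern h for scan(w;–) is a heap on u = dom h ⊇ w. Choose a representative t(h) = (η,x), and put

k(h) = new( η↾(dom η ∖ u) ; [η↾u] ret x ).

These choices determine a natural family k. By construction, ⟦scan(w;k)⟧ agrees with t on every pattern h. Up to renaming, every heap on a world containing w has the form h+e for such a pattern. The frame condition then gives ⟦scan(w;k)⟧ = t. ∎

## 6. What remains open

Theorem A determines the least order at which the ν-calculus is undecidable, but does not classify individual types. The proof needs an argument that generates functions sharing fresh names, so it says nothing about (name→bool)→bool, for example.

The presentations in Theorem B are indexed by worlds. I have not recast them in the syntax of parameterized algebraic theories, or formally compared boundedness with the template-based definition in [15]. The program modality proposed in [14, §8] is a separate problem and is not addressed here.

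## References

1. S. Abramsky, D. Ghica, A. Murawski, C.-H. L. Ong, I. Stark. Nominal games and full abstraction for the nu-calculus. LICS 2004.
2. N. Benton, V. Koutavas. A mechanized bisimulation for the nu-calculus. Microsoft Research technical report, 2008.
3. O. Kammar, P. B. Levy, S. K. Moss, S. Staton. A monad for full ground reference cells. LICS 2017. arXiv:1702.04908.
4. N. Kobayashi. On decidable and undecidable extensions of simply typed lambda calculus. arXiv:2411.06086.
5. R. Loader. Finitary PCF is not decidable. *Theoretical Computer Science* 266, 2001.
6. D. Luckham, D. Park, M. Paterson. On formalised computer programs. *Journal of Computer and System Sciences* 4, 1970.
7. I. Mason, C. Talcott. Inferring the equivalence of functional programs that mutate data. *Theoretical Computer Science* 105, 1992.
8. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
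9. A. Murawski. Functions with local state: regularity and undecidability. *Theoretical Computer Science* 338, 2005.
10. A. Murawski, N. Tzevelekos. Algorithmic games for full ground references. ICALP 2012.
11. A. Pitts. *Nominal Sets: Names and Symmetry in Computer Science*. Cambridge University Press, 2013.
12. A. Pitts, I. Stark. Observable properties of higher order functions that dynamically create local names, or: What's new? MFCS 1993.
13. G. Plotkin, J. Power. Notions of computation determine monads. FoSSaCS 2002.
14. M. Polzer, S. Goncharov. Local local reasoning: a BI-hyperdoctrine for full ground store. FoSSaCS 2020. arXiv:2003.05386.
15. O. van Rooij, O. Kammar, S. Lindley, C. Matache. Finitary semantics for full ground local state. arXiv:2608.21271, 2026.
16. M. Sabok, S. Staton, D. Stein, M. Wolman. Probabilistic programming semantics for name generation. POPL 2021. arXiv:2007.08638.
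17. I. Stark. Categorical models for local names. *LISP and Symbolic Computation* 9(1):77–107, 1996.
18. S. Staton. Completeness for algebraic theories of local state. FoSSaCS 2010.
19. N. Tzevelekos. Program equivalence with names. Dagstuhl Seminar Proceedings 10351, 2010.
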